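\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\g{\gamma}
\def\D{\Delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\f{\phi}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\LL{\mathbb L}
\def\co{\mathcal O}
\def\cp{\mathcal P}
\def\cu{\mathcal U}
\def\tW{\tilde W}
\def\tw{\tilde w}
\def\tPhi{\tilde\Phi}
\def\bN{{\bar N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inv}{Inv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fundamental elements at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

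\begin{abstract}
Nie proved that an Iwahori double coset of an unramified reductive group is a single orbit for $\s$-conjugation exactly when it is straight, or equivalently $P$-fundamental. We prove such a classification for every connected level subgroup of every linear algebraic group over a local field. At a prosolvable level we show moreover that a double coset contains either one orbit or infinitely many, and that its dimension decides which. We also determine, for every reductive group, the reductive subgroups containing the standard maximal torus to which a given Iwahori double coset reduces. This removes the permissibility hypothesis from Nie's converse to the Hodge--Newton decomposition.
\end{abstract}
\maketitle

\section{Introduction}

Oort's minimal $p$-divisible groups are those that can be recovered from their $p$-torsion \cite{O}. The group theory behind this rigidity is an Iwahori double coset consisting of one orbit for $\s$-conjugation. Such double cosets were singled out by G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}, applied to Shimura varieties in \cite{VW}, and classified by Nie \cite{N} through the combinatorics of affine Weyl groups. The aim of this paper is to classify them at an arbitrary level and in an arbitrary linear algebraic group, where there is no Bruhat decomposition to work with.

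\

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\e$. Let $\LL$ be the completion of its maximal unramified extension, with ring of integers $\co$, residue field $\FF$ and Frobenius $\s$. Let $G$ be a connected smooth affine group over $F$. A {\it level} is a bounded open subgroup $U\subset G(\LL)$ which is a connected proalgebraic group over $\FF$ (see \S\ref{proalg}). The $\co$-points of any smooth affine model of $G_\LL$ with connected special fibre form a level. Thus parahoric subgroups, their congruence subgroups and Moy--Prasad subgroups are levels. We do not require $\s(U)=U$. For $H\subset G_\LL$ we put $U_H=U\cap H(\LL)$.

We work in $\Gamma=G(\LL)\rtimes\<\s\>$ and write ${}^\g g=\g g\g\i$. Let $b\in G(\LL)$ and $\f=b\s$. Then $\s$-conjugation by $U$ on $Ub\s(U)$ becomes ordinary conjugation on $U\f U$. Set
$$\ell_U(\g)=\dim U\g U/U\quad(\g\in\Gamma),\qquad d(b)=\lim_{n\to\infty}\ell_U(\f^n)/n .$$
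The number $d(b)$ is independent of $U$. For reductive $G$ it is $\<2\rho,\bar\nu_b\>$, where $\bar\nu_b$ is the dominant Newton point and $2\rho$ is the sum of the positive roots.

We call $b$ {\it $U$-fundamental} if $U\f U$ is a single $U$-conjugacy class, and {\it $U$-straight} if
$$(U\f U)^n=U\f^nU\quad\text{and}\quad\ell_U(\f^n)=n\ell_U(\f)\qquad\text{for all }n\ge1 .$$
A cocharacter $\l$ of $G_\LL$ defines a subgroup $P=MN$ and an opposite unipotent subgroup $\bN$ (see \S\ref{cochar}). We call $b$ a {\it $(U,P)$-alcove element} if $\f$ normalizes $M$, $N$, $\bN$ and
\begin{equation}\label{alcove}
U=U_NU_MU_\bN,\qquad {}^\f U_N\subset U_N,\qquad {}^{\f\i}U_\bN\subset U_\bN .
\end{equation}
If in addition ${}^\f U_M=U_M$, we call $b$ {\it $(U,P)$-fundamental}.

When $G$ is reductive we use the following notation. Let $S$ be a maximal $\LL$-split torus which is defined over $F$ and contains a maximal $F$-split torus, and let $T$ be its centralizer. Let $\D$ be a $\s$-stable alcove in the apartment of $S$, with Iwahori subgroup $I$, and let $\tW$ be the Iwahori--Weyl group. Elements of $\tW$ and their representatives are denoted by the same letter. If $\l$ factors through $S$, then $P$ is {\it semistandard}, and for $U=I$ we recover the {\it $P$-alcove} and {\it $P$-fundamental} elements of \cite{GHKR,GHN}. For $\tw\in\tW$, $\f=\tw\s$ and a connected reductive subgroup $T_\LL\subset H\subset G_\LL$, inclusion induces a map
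$$\psi_H:\{I_H\text{-conjugacy classes in }I_H\f I_H\}\to\{I\text{-conjugacy classes in }I\f I\}.$$

\begin{thm}[\cite{N}, building on \cite{GHKR,GHN,H1}]\label{known}
Let $G$ be unramified reductive, $\tw\in\tW$ and $\f=\tw\s$.

(a) $\tw$ is $I$-fundamental $\Leftrightarrow$ $\tw$ is $P$-fundamental for a semistandard $P$ $\Leftrightarrow$ $\tw$ is $I$-straight.

(b) Suppose that $\tw$ is $H$-permissible, that is, $H$ is the centralizer of a cocharacter of $T$ fixed by the linear part of $\f$. Then $\psi_H$ is bijective exactly when $\tw$ is a $P$-alcove element for a semistandard $P=MN$ with $M\subset H$.
\end{thm}

Versions of (a) for more general reductive groups appear in \cite{SYZ} and \cite[\S3.3]{Sc}. As far as we know, all earlier characterizations concern Iwahori double cosets. Our main result has no hypothesis on the group, the level or the element.

\begin{thm}\label{main}
Let $G$ be a connected smooth affine group over $F$, $U$ a level, $b\in G(\LL)$ and $\f=b\s$. The following are equivalent.

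(a) $b$ is $U$-fundamental.

(b) $b$ is $(U,P)$-fundamental for some $P$.

(c) $b$ is $U$-straight.

(d) The variety $U\f U/U$ is affine and has dimension $d(b)$.

(e) The variety $U\f U/U$ is affine, and $U\f U$ is a finite union of $U$-conjugacy classes.

In (b) one may take the subgroup $P$ defined by the Newton cocharacter of $b$. If $U$ is prosolvable, then $U\f U/U$ is always affine.
\end{thm}

Affineness cannot be dropped from (d) or (e). Away from Iwahori level, neither half of the definition of straightness can be dropped either (Remark \ref{sharp}). For $U=I$, conditions (d) and (e) can also be treated with the dimension formulas of \cite{H2}. A dichotomy similar to (a)$\Leftrightarrow$(e) was found by Gabber and Vasiu for lifts of truncated Barsotti--Tate groups \cite{GV}.

Condition (d) is easy to test. For example, let $K$ be a $\s$-stable hyperspecial subgroup, $K_n$ its $n$-th congruence subgroup with $n\ge1$, and $b\in K\mu(\e)K$ with $\mu$ dominant. Then $\ell_{K_n}(\f)=\<2\rho,\mu\>$, so $b$ is $K_n$-fundamental exactly when it is $\mu$-ordinary. In general, the fundamental levels of $b$ solve a minimization problem.

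\begin{cor}\label{small}
Every $b\in G(\LL)$ is fundamental for arbitrarily small prounipotent levels. We have $d(b)=\min_U\ell_U(b\s)$, and a prosolvable level $U$ attains the minimum if and only if $b$ is $U$-fundamental.
\end{cor}

Theorem \ref{main} also leads quickly to Nie's description of minimal elements \cite[Theorem 1.4]{N}, for any parahoric subgroup and under a weaker assumption.

\begin{cor}\label{minimal}
Let $G$ be reductive and $K$ a parahoric subgroup with prounipotent radical $K_1$. If $K_1\f K_1$ meets only finitely many $K$-conjugacy classes, then $b$ is fundamental for an Iwahori subgroup of $K$. In particular $K_1\f K_1$ lies in one $K$-conjugacy class.
\end{cor}

This corollary may be known to experts through the theory of EKOR strata \cite{HR,SYZ}. In contrast to Theorem \ref{main}, it does not extend to arbitrary levels (Remark \ref{false}).

\

Our second goal is to remove the hypotheses of Theorem \ref{known} (b). The group $G$ may be ramified, $H$ need not be a Levi subgroup, and no relation between $\tw$ and $H$ is assumed. Let $W^a_H\subset\tW$ be the group generated by the reflections in the walls of $H$.

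\begin{thm}\label{bij}
Let $G$ be connected reductive, $T_\LL\subset H\subset G_\LL$ a connected reductive subgroup, $\tw\in\tW$ and $\f=\tw\s$. The following are equivalent.

(a) $\psi_H$ is bijective.

(b) $\f$ normalizes $H$, and $\psi_H$ is surjective.

(c) $\f$ normalizes $H$, and $\tw$ is a $P$-alcove element for a semistandard $P=MN$ such that every wall of $M$ separating $\D$ from $\tw\D$ is a wall of $H$.

(d) $\f$ normalizes $H$, and $(I\f I)^n\subset IW^a_H\f^nI$ for all $n\ge1$.

For each $\tw$ there is a smallest $H$ with these properties.
\end{thm}

Both parts of Theorem \ref{known} are special cases: part (a) is the case $H=T$, and for part (b) see Remark \ref{recover}. New decompositions do occur. Let $G=\mathrm{Sp}_4$ and let $\tw$ be the product of the two commuting simple affine reflections. Then no proper Levi subgroup is permissible, but (c) holds with $H=\mathrm{SL}_2\times\mathrm{SL}_2$ and $P=G$.

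\

The proof of Theorem \ref{main} studies paths in the graph on $\Gamma/U$ defined by $U\f U$. This idea comes from totally disconnected locally compact groups. Condition (b) and the number $d(b)$ are analogues of Willis's tidy subgroups and scale \cite{W1,W2}, whose description by graphs is due to M\"oller \cite{M}. Conjugacy inside a tidy double coset is studied in \cite{CRW}. As $G(\LL)$ is not locally compact, we use none of these results directly. Dimensions replace indices, and we rely on Lang's theorem and on the closedness of unipotent orbits. The necessity of (c) in Theorem \ref{bij} is proved by Deligne--Lusztig reduction, along the lines of \cite[\S3]{N}, with a new argument at the last step.

\section{Preliminaries}

\subsection{}\label{proalg}
Fix a faithful representation $G\subset\GL(E)$ over $F$. For an $\co$-lattice $\Lambda\subset E\otimes_F\LL$, the group $\GL(\Lambda)$ is the inverse limit of the linear algebraic $\FF$-groups $\GL(\Lambda/\e^r\Lambda)$, which are Greenberg realizations if $F$ is $p$-adic. All varieties over $\FF$ are taken up to perfection. A subgroup of $G(\LL)$ is {\it proalgebraic} if, for some $\Lambda$, it is the inverse limit of closed subgroups of these groups. It is then a proalgebraic group in the sense of \cite{Se}, independently of $\Lambda$. Proalgebraic subgroups are bounded and $\e$-adically closed. They are stable under intersections, passage to the identity component, and conjugation by $\Gamma$.

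The group $G_\LL$ has a smooth affine model over $\co$ \cite[\S7.1]{BLR}. Its congruence subgroups are connected, and they agree with those induced from $\GL(\Lambda)$ up to a bounded shift of the index. Hence an open proalgebraic subgroup has open identity component, and its image modulo $\e^r$ has dimension $r\dim G+O(1)$. The same applies to smooth closed subgroups of $G_\LL$.

The integer $\ell_U(\g)$ is the codimension of $U\cap{}^\g U$ in $U$. So $\ell_U(\g\g')\le\ell_U(\g)+\ell_U(\g')$, and $\ell_U-\ell_{U'}$ is bounded for any two levels. Therefore $d(b)$ exists, equals $\inf_n\ell_U(\f^n)/n$, and depends only on the $\s$-conjugacy class of $b$. Its value for reductive $G$ is found by taking $U=I$ and a representative of the class in $\tW$.

The next lemma is our substitute for compactness.

\begin{lem}\label{compact}
Let $Z_1\supset Z_2\supset\cdots$ be proalgebraic subgroups of a proalgebraic group $U\subset G(\LL)$, with intersection $Z$.

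(a) A decreasing sequence of cosets $g_nZ_n\subset U$ has nonempty intersection.

(b) In each algebraic quotient of $U$, the image of $Z$ equals that of $Z_n$ for large $n$. In particular, $Z$ is connected if all $Z_n$ are.
\end{lem}
\begin{proof}
The images of the $g_nZ_n$ in $\GL(\Lambda/\e^r\Lambda)$ are closed, so for large $n$ they equal a fixed nonempty set $C_r$. The maps $C_{r+1}\to C_r$ are surjective and $\varprojlim C_r=\bigcap_ng_nZ_n$. Both statements follow.
\end{proof}

We also use two classical facts. Homogeneous spaces of connected solvable linear groups are affine. Orbits of a unipotent group on an affine variety are closed \cite{R}.

\subsection{}\label{cochar}
Let $\l$ be a cocharacter of $G_\LL$. Let $M$ be its centralizer, $N$ the subgroup of those $g$ with $\lim_{t\to0}\l(t)g\l(t)\i=1$, and $\bN$ the same subgroup for $\l\i$. Then $P=MN$ is the subgroup where the limit exists. Multiplication $N\times M\times\bN\to G_\LL$ is an open immersion, and its image is compatible with intersection with closed subgroups through which $\l$ factors \cite[Proposition 2.1.8]{CGP}.

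\begin{lem}\label{factors}
Let $U$ be a connected proalgebraic subgroup with $U=U_NU_MU_\bN$. Then $U_N$, $U_M$ and $U_\bN$ are connected.
\end{lem}
\begin{proof}
In a basis ordered by the weights of $\l$, the group $M$ is block diagonal, and $N$, $\bN$ are block unitriangular. The three factors of $g\in U$ are polynomials in the entries of $g$ and the inverses of its corner block minors. These minors agree with those of the factor in $U_M$. They are thus values of characters on a bounded group, and lie in $\co^\times$. So the projections of $U$ onto the three factors are morphisms of pro-varieties, and their images are connected.
\end{proof}

\subsection{}\label{newton}
Let $\f=b\s$. The slope gradings of the isocrystals attached to $b$ and the representations of $G$ define the rational Newton cocharacter $\nu_b$ of $G_\LL$ \cite[\S4]{K}. Choose $m\ge1$ such that $\l=m\nu_b$ is a cocharacter, and let $P$, $M$, $N$, $\bN$ be attached to $\l$. They are normalized by $\f$. By the Dieudonn\'e--Manin theorem, $E\otimes_F\LL$ has a basis of $\l$-weight vectors in which
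$$\f^m=\l(\e)\s^m .$$
Reading this on matrix entries gives the following, for $g\in G(\LL)$.

(i) If $\{{}^{\f^n}g;\ n\ge0\}$ is bounded, then $g\in P(\LL)$.

(ii) If $g\in N(\LL)$, then ${}^{\f^n}g\to1$ as $n\to\infty$.

(iii) On $M(\LL)$ the element $\f^m$ acts as $\s^m$ on matrix entries. As $\FF$ is a union of finite fields, ${}^{\f^{mj!}}g\to g$ as $j\to\infty$ for $g\in M(\LL)$.

The same statements hold with $\f\i$ and $\bN$ in place of $\f$ and $N$.

\begin{lem}\label{lang}
Suppose $\f\in G(\LL)\s$ normalizes a connected proalgebraic subgroup $Z$. Then $Z\f$ is a single $Z$-conjugacy class.
\end{lem}
\begin{proof}
By (i) for $\f^{\pm1}$ we have $Z\subset M(\LL)$. The sum $\Lambda$ of the $Z$-translates of the lattice spanned by the above basis is a lattice stable under $Z$ and $\s^m$. Map $Z$ to $\GL(\Lambda/\e^r\Lambda)^m$ by $z\mapsto({}^{\f^i}z)_{0\le i<m}$. Then $\f$ acts on the image by the endomorphism
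$$(g_0,\dots,g_{m-1})\mapsto(g_1,\dots,g_{m-1},\s^m(g_0)),$$
which has finitely many fixed points. Let $z\in Z$. By the Lang--Steinberg theorem, the equation $y\cdot{}^\f y\i=z$ has a finite nonempty set of solutions in this image. The inverse limit of these sets over $r$ is nonempty.
\end{proof}

\subsection{}\label{building}
For the rest of this section $G$ is reductive. We refer to \cite{KP} for Bruhat--Tits theory. For a parahoric subgroup $K$, let $K_1$ be its prounipotent radical and $\bar K=K/K_1$. Let $\theta\in G(\LL)\s$. Then
$$K'=(K\cap{}^\theta K)K_1\quad\text{is a parahoric subgroup, and}\quad K'_1=(K\cap{}^\theta K_1)K_1 .$$
We have $K'=K$ exactly when, in a common apartment, the same affine roots vanish on the facets of $K$ and ${}^\theta K$. In that case $K\cap{}^\theta K$ maps onto both reductive quotients with the same kernel $K_1\cap{}^\theta K_1$. So $\theta$ induces a Frobenius endomorphism of $\bar K$, and there is a well-defined map
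$$K\theta K\to\bar K\theta\subset\bar K\rtimes\<\theta\>,\qquad k\theta k'\mapsto\bar k\theta\bar k' .$$

\subsection{}\label{subgroups}
The extended apartment of $S$ is an affine space under $V=X_*(S)\otimes\RR$. Let $\tPhi$ be the set of affine roots. For $a\in\tPhi$ let $\bar a$ be its gradient, $r_a$ its reflection and $\cu_a\subset G(\LL)$ its affine root subgroup, so that $\cu_a\subset I$ exactly when $a>0$ on $\D$. As $\FF$ is algebraically closed, each wall belongs to a single pair $\pm a$.

Let $T_\LL\subset H\subset G_\LL$ be connected reductive. It meets the root group of a nondivisible relative root $\a$ trivially, fully, or in the root group of $2\a$. Its affine roots form a subset $\tPhi_H\subset\tPhi$, and $r_a\in W^a_H$ if and only if $a\in\tPhi_H$. The group $I_H$ is the Iwahori subgroup of $H(\LL)$ for the $H$-alcove containing $\D$. It is the product of $I_T$ and its intersections with the root groups. For two such subgroups, $H\cap H'$ denotes the connected reductive subgroup containing $T_\LL$ whose absolute roots are the common ones. Then $\tPhi_{H\cap H'}=\tPhi_H\cap\tPhi_{H'}$ and $I_{H\cap H'}=I_H\cap I_{H'}$.

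If $\f\in\tW\s^{\pm1}$ normalizes $H$, the Bruhat decompositions of $H(\LL)\f$ and $G(\LL)\f$ give
\begin{equation}\label{bruhat}
I\f I\cap H(\LL)\f=I_H\f I_H .
\end{equation}
Let $s$ be a simple affine reflection and $\cp_s=I\cup IsI$. If $s\in W^a_H$, then $H(\LL)$ contains the affine root subgroups of the wall of $s$. Otherwise $\D$ and $s\D$ lie in the same $H$-alcove. Thus
\begin{equation}\label{panel}
\cp_s=I\,(\cp_s\cap H(\LL))\ \text{ if }s\in W_H^a,\qquad I_H\subset{}^sI\ \text{ if }s\notin W^a_H .
\end{equation}

Let $\ell$ be the length function of $\tW\rtimes\<\s\>$. An element $x$ is {\it straight} if $\ell(x^n)=n\ell(x)$ for all $n\ge1$.

\begin{thm}[{\cite{HN}, see also \cite[Theorem 2.4]{N}}]\label{HN}
Any $\f\in\tW\s$ can be transformed, by successive conjugations by simple affine reflections none of which increases the length, into an element $ux$ of the following form. There is a set $J$ of simple affine reflections generating a finite group $W_J$, such that $u\in W_J$ and $x\in\tW\s$ is straight, is the shortest element of $W_Jx$, and satisfies $xJx\i=J$.
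\end{thm}

\section{The Hodge--Newton decomposition}

The following extends the decomposition of \cite{GHKR,GHN} to arbitrary levels. We do not assume $U$ to be open, since we shall also apply it to the groups $I_H$.

\begin{prop}\label{decomp}
Let $U\subset G(\LL)$ be a connected proalgebraic subgroup. Suppose $\f\in G(\LL)\s$ normalizes $M$, $N$, $\bN$ and satisfies \eqref{alcove}. Put $C=U_M\f U_M$.

(a) $(U\f U)^n=U_NC^nU_\bN$ for all $n\ge1$.

(b) Inclusion induces a bijection from the $U_M$-conjugacy classes in $C$ to the $U$-conjugacy classes in $U\f U$.
\end{prop}
\begin{proof}
Each $c\in C$ satisfies ${}^cU_N\subset U_N$ and ${}^{c\i}U_\bN\subset U_\bN$. Hence $U\f U=U_NU_M\f U=U_NCU_\bN$, and (a) follows by induction. For (b) we use repeatedly that the three factors of an element of $N(\LL)\cdot M(\LL)\f^n\cdot\bN(\LL)$ are unique.

Suppose $c'g=gc$ with $c,c'\in C$ and $g=umu'\in U_NU_MU_\bN$. Comparing middle factors gives $c'm=mc$. This proves injectivity.

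For surjectivity, let $\theta\in U\f U$. Write $\theta^n=u_nc_nu_n'$ as in (a). From $\theta^{n+1}\in u_nc_n\,U\f U$ we get $u_{n+1}\in u_n\,{}^{c_n}U_N$ and $c_{n+1}\in c_nC$. So the cosets $u_n\,{}^{c_n}U_N\subset U_N$ decrease, and they have a common element by Lemma \ref{compact}. After conjugating $\theta$ by its inverse, we have $\theta^nU=c_nU$ for all $n\ge1$. Now apply the same argument to $\theta\i$, with $N$ and $\bN$ exchanged. The conjugating element lies in $U_\bN$, so it fixes the cosets $c_nU$. We may therefore assume that
$$\theta^nU=m_nU\quad\text{with }m_n\in M(\LL)\f^n,\qquad\text{for all }n\in\ZZ .$$

Write $\theta=ucu'$ as in (a). The element $m_{n+1}\i\theta m_n$ lies in $U$, hence so do its factors
$$m_{n+1}\i u\,m_{n+1},\qquad m_{n+1}\i c\,m_n,\qquad m_n\i u'm_n .$$
The middle one shows that we may take $m_n=c^n$. The other two then give $u\in\bigcap_n{}^{c^n}U_N$ and $u'\in\bigcap_n{}^{c^n}U_\bN$. These are nested intersections of connected groups, so they are connected (Lemmas \ref{compact} and \ref{factors}). Thus $u$ and $u'$ lie in the identity component $Z$ of $\bigcap_{n\in\ZZ}{}^{c^n}U$. As $c$ normalizes $Z$, we have $\theta\in Zc$. By Lemma \ref{lang}, $\theta$ is $Z$-conjugate to $c$.
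\end{proof}

\section{Fundamental elements}

In this section $U$ is a level, $\f=b\s$, $X=U\f U/U$ and $l=\dim X$.

Consider the directed graph with vertex set $\Gamma/U$ and an edge from $\g U$ to $\g'U$ whenever $\g\i\g'\in U\f U$. The group $\Gamma$ acts on it. The vertices $x_n=\f^nU$, $n\in\ZZ$, form a path, and $X$ is the set of successors of $x_0$. We shall compare each condition of Theorem \ref{main} with the following one, which depends only on the double coset.
\begin{equation}\tag{T}
\text{For every $n$, the group $\Gamma$ is transitive on directed paths of length $n$.}
\end{equation}

Let $Y_n$ be the set of directed paths of length $n$ starting at $x_0$. Then $Y_0$ is a point and $Y_{n+1}=U\times^{U\cap{}^\f U}\f Y_n$. So $Y_n$ is an irreducible variety of dimension $nl$, on which $U$ acts through an algebraic quotient. Forgetting the last vertex is a surjective equivariant morphism $Y_{n+1}\to Y_n$. Condition (T) says that each $Y_n$ is one $U$-orbit.

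The pointwise stabilizer of $x_i,\dots,x_j$ is $U_{[i,j]}=\bigcap_{i\le n\le j}{}^{\f^n}U$. Put
$$U^+=\bigcap_{n\le0}{}^{\f^n}U,\qquad U^-=\bigcap_{n\ge0}{}^{\f^n}U,\qquad U^0=U^+\cap U^- .$$
Then ${}^\f U^+\subset U^+$, ${}^{\f\i}U^-\subset U^-$ and ${}^\f U^0=U^0$. In the next three lemmas, $P$, $M$, $N$, $\bN$ are attached to the Newton cocharacter as in \S\ref{newton}.

\begin{lem}\label{half}
We have $U^0\subset M(\LL)$, $U^+=U^+_N\,U^0$ and $U^-=U^0\,U^-_\bN$.
\end{lem}
\begin{proof}
By \S\ref{newton} (i), $U^+\subset P(\LL)$ and $U^0\subset M(\LL)$. Write $g\in U^+$ as $uh$ with $u\in N(\LL)$ and $h\in M(\LL)$. Fix $i\in\ZZ$. By (ii) and (iii), ${}^{\f^{i+mj!}}g$ tends to ${}^{\f^i}h$ as $j\to\infty$. These elements lie in $U$ for large $j$, so ${}^{\f^i}h\in U$. Hence $h\in U^0$ and $u\in U^+$. The case of $U^-$ is symmetric.
\end{proof}

\begin{lem}\label{tidy}
If {\rm(T)} holds, then $b$ is $(U,P)$-fundamental.
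\end{lem}
\begin{proof}
Let $g\in U$. By (T), some element of $\Gamma$ carries the path $(x_{-n},\dots,x_n)$ to the path $(x_{-n},\dots,x_0,gx_1,\dots,gx_n)$. So $U_{[-n,0]}\cap gU_{[0,n]}$ is nonempty, and it is a coset of $U_{[-n,n]}$. These cosets decrease with $n$, so $U^+\cap gU^-\ne\emptyset$ by Lemma \ref{compact}. Therefore $U=U^+U^-=U^+_NU^0U^-_\bN$. Uniqueness of the factors gives $U_N=U_N^+$, $U_M=U^0$ and $U_\bN=U^-_\bN$, which proves the lemma.
\end{proof}

\begin{lem}\label{open}
Suppose that $X$ is affine and that the $U$-orbit of $(x_0,\dots,x_n)$ is open in $Y_n$ for every $n$. Then {\rm(T)} holds.
\end{lem}
\begin{proof}
By assumption $U_{[0,n]}$ has codimension $nl$ in $U$. So $U_{[0,n]}/U_{[0,n+1]}$ has dimension $l$. Translating by $\f^{-n}$, we see that $U_{[-n,0]}\,x_1$ is open in $X$. By Lemma \ref{compact} (b), $U^+x_1$ is open too. Since $U^0$ fixes $x_1$, Lemma \ref{half} gives $U^+x_1=U^+_Nx_1$. This is an orbit of a unipotent group on an affine variety, so it is closed. As $X$ is irreducible, $U^+x_1=X$.

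Thus ${}^{\f^n}U^+$ fixes $x_0,\dots,x_n$ and is transitive on the successors of $x_n$. Now (T) follows by induction on $n$.
\end{proof}

Conjugacy classes enter as follows. For $\theta\in U\f U$ put $y_n(\theta)=(x_0,\theta x_0,\dots,\theta^nx_0)\in Y_n$. Its $U$-orbit depends only on the $U$-conjugacy class of $\theta$.

\begin{lem}\label{closing}
Let $y\in Y_{n+1}$. If its two subpaths of length $n$ are in the same $\Gamma$-orbit, then $y=y_{n+1}(\theta)$ for some $\theta\in U\f U$.
\end{lem}
\begin{proof}
Take $\theta\in\Gamma$ carrying the first subpath to the second. It sends each of the first $n+1$ vertices of $y$ to the next one. In particular $\theta x_0\in X$, so $\theta\in U\f U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First assume (b), for any $P$. In Proposition \ref{decomp} we then have $C=U_M\f$. This is one $U_M$-conjugacy class by Lemmas \ref{factors} and \ref{lang}, which gives (a). The same proposition gives $(U\f U)^n=U_N\f^nU=U\f^nU$. So $U_N$ is transitive on $U\f^nU/U$, and the stabilizer of $x_n$ is ${}^{\f^n}U_N$. Hence
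\begin{equation}\label{linear}
\ell_U(\f^n)=\dim U_N/{}^{\f^n}U_N=n\dim U_N/{}^\f U_N=nl .
\end{equation}
This gives (c) and $l=d(b)$. Being homogeneous under a connected unipotent group, $X$ is affine. So (d) and (e) hold as well.

By Lemma \ref{tidy}, it remains to deduce (T) from each of (a), (c), (d) and (e).

(a) $\Rightarrow$ (T). Suppose $Y_n$ is one orbit. By Lemma \ref{closing}, every element of $Y_{n+1}$ has the form $y_{n+1}(\theta)$. By (a), $Y_{n+1}$ is one orbit.

(c) $\Rightarrow$ (T). The last vertex of any $y\in Y_n$ lies in $U\f^nU/U$. So the orbit of $y$ has dimension at least $\ell_U(\f^n)=nl$. All orbits in the irreducible variety $Y_n$ are therefore open, and there is only one.

(d) $\Rightarrow$ (T). We have $\ell_U(\f^n)\ge nd(b)=nl$. So the orbit of $(x_0,\dots,x_n)$ is open, and Lemma \ref{open} applies.

(e) $\Rightarrow$ (T). We show by induction that $Y_n$ has an open orbit $Y_n^\circ$, containing $y_n(\theta)$ for some $\theta$. This is clear for $n=0$. Assume it for $n$. In $Y_{n+1}$, the preimage of $Y_n^\circ$ and the set $U\times^{U\cap{}^\f U}\f Y_n^\circ$ are open and nonempty. Lemma \ref{closing} applies to every point of their intersection. By (e), this dense open set is covered by finitely many orbits of the form $Uy_{n+1}(\theta)$, and one of them is open.

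As there are finitely many classes, one $\theta$ satisfies $y_n(\theta)\in Y_n^\circ$ for infinitely many $n$. It then does so for all $n$, because $Y_{n+1}\to Y_n$ maps a dense orbit to a dense orbit. Apply Lemma \ref{open} with $\theta$ in place of $\f$.

Finally, if $U$ is prosolvable, then $X$ is homogeneous under a connected solvable group, hence affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Use the basis and the groups of \S\ref{newton}. For $r\ge1$, let $G_r$ consist of the elements of $G(\LL)$ whose matrix is congruent to $1$ modulo $\e^r$. By \S\ref{cochar}, $G_r$ is the product of its intersections with $N(\LL)$, $M(\LL)$ and $\bN(\LL)$. These are mapped into themselves by $\f^m$, $\f^{\pm m}$ and $\f^{-m}$ respectively. Hence $Q=\bigcap_{0\le i<m}{}^{\f^i}G_r$ satisfies \eqref{alcove} and ${}^\f Q_M=Q_M$. The computation \eqref{linear} does not use connectedness, so $\ell_Q(\f^n)=n\ell_Q(\f)$.

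The identity component $U$ of $Q$ is a prounipotent level with $\ell_U=\ell_Q$. Thus $\ell_U(\f)=d(b)$, and $b$ is $U$-fundamental by Theorem \ref{main}. Since every level $U'$ has $\ell_{U'}(\f)\ge d(b)$, the other statements follow from the same theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
Define $K'$ as in \S\ref{building}, with $\theta=\f$. Suppose $g\in K$ conjugates $k\f$ to $k'\f$, where $k,k'\in K_1$. Then
\begin{equation}\label{conj}
gk=k'\cdot{}^\f g ,
\end{equation}
so ${}^\f g\in K\cap{}^\f K$ and $g\in K'$. Hence $K_1\f K_1$ meets finitely many $K'$-conjugacy classes. So does $K_1'\f K_1'$, since each of its elements is $K'_1$-conjugate into $K_1'\f\subset K_1\f K_1$. We may thus replace $K$ by $K'$. After finitely many steps $K'=K$, and $\f$ induces a Frobenius endomorphism of $\bar K$.

Now \eqref{conj} shows that $\bar g$ lies in the finite group $\bar K^\f$. So $K_1\f K_1$ is a finite union of $K_1$-conjugacy classes, and $\ell_{K_1}(\f)=d(b)$ by Theorem \ref{main}. Let $I'\subset K$ be the preimage of a $\f$-stable Borel subgroup of $\bar K$. The group $I'\cap{}^\f I'$ maps onto this Borel subgroup with kernel $K_1\cap{}^\f K_1$. Therefore $\ell_{I'}(\f)=\ell_{K_1}(\f)=d(b)$, and $b$ is $I'$-fundamental.
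\end{proof}

\begin{rmk}\label{sharp}
Let $G=\GL_2$, $U=\GL_2(\co)$ and $b=\mathrm{diag}(\e,1)$. Then $\ell_U(\f^n)=n$ and $X=\mathbb P^1$, while $U\f U$ consists of two classes, the ordinary and the supersingular one. So affineness and the first half of straightness are both needed.

For the second half, let $G=\mathbb G_m\ltimes\mathbb G_a^2$ with weights $1$ and $-1$, and let $b=\e\in\mathbb G_m(\LL)$. Put
$$\Lambda_i=\{(\e^ix,\e^{-i}y);\ x,y\in\co,\ x\equiv y\bmod\e\},\qquad U=(1+\e\co)\ltimes\Lambda_0 .$$
For $0<i<n$ we have $\Lambda_i\subset\e\co\times\e^{1-n}\co\subset\Lambda_0+\Lambda_n$. Hence $(U\f U)^n=U\f^nU$ for all $n$. But $U\ne U_NU_MU_\bN$ for the Newton cocharacter, so $b$ is not $U$-fundamental.
\end{rmk}

\begin{rmk}\label{false}
Let $U'\subset U$ be levels with $U'$ normal in $U$, and suppose $U'\f U'$ lies in one $U$-conjugacy class. Corollary \ref{minimal} suggests that $b$ is fundamental for some level between $U'$ and $U$. This is false in general.

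Take $G=\mathbb G_a^3$ and $b=1$. Choose a line $A\subset\FF^3$ with $A+\s A+\s^2A=\FF^3$. Let $U'$ and $U$ be the preimages in $\co^3$ of $(\s-1)A$ and $A+\s A$. Each element of $U'\s U'$ is $U'$-conjugate into $U'\s$, and $U'\subset(\s-1)U$. So $U'\s U'$ lies in one $U$-conjugacy class. By Theorem \ref{main}, a level for which $1$ is fundamental is $\s$-stable. If it lies in $U$, it lies in $\s\i U\cap U\cap\s U=\e\co^3$, and so does not contain $U'$.
\end{rmk}

\section{Proof of Theorem \ref{bij}}

In this section $G$ is reductive. For $y\in\tW\rtimes\<\s\>$, let $\bar y$ be its linear part and
$$\Inv(y)=\{a\in\tPhi;\ a>0\text{ on }\D,\ a<0\text{ on }y\D\}.$$
If $\ell(yy')=\ell(y)+\ell(y')$, then $\Inv(yy')=\Inv(y)\sqcup y\Inv(y')$. For a simple affine reflection $s$ we write $\Inv(s)=\{a_s\}$. For $v\in V$ put
$$\Sigma(v,H)=\{a\in\tPhi;\ \<\bar a,v\>>0\}\cup\{a\in\tPhi_H;\ \<\bar a,v\>=0\}.$$
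We consider three properties of a pair $(\f,H)$, where $\f\in\tW\s^{\pm1}$ normalizes $H$.

\smallskip
(S) Every element of $I\f I$ is $I$-conjugate into $H(\LL)\f$.

(P) $\Inv(\f)\subset\Sigma(v,H)$ for some $v\in V$ with $\bar\f v=v$.

(D) $(I\f I)^n\subset IW_H^a\f^nI$ for all $n\ge1$.
\smallskip

Each is unchanged when $\f$ is replaced by $\f\i$ (and $v$ by $-v$). For $\f=\tw\s$ they are conditions (b), (c) and (d) of Theorem \ref{bij}, in this order. For (S) this is \eqref{bruhat}. In (P) we may take $v$ to be a cocharacter, and in (c) we may average the cocharacter defining $P$ to make it $\bar\f$-fixed. The inclusions in \eqref{alcove} then say that $\<\bar a,v\>\ge0$ for all $a\in\Inv(\f)$, and the roots with $\<\bar a,v\>=0$ give the walls of $M$.

Suppose $\ell(s\f)<\ell(\f)$. For $\theta\in I\f I$ there is a unique coset $p(\theta)=gI\subset IsI$ with $g\i\theta\in Is\f I$, and $p(i\theta i')=i\,p(\theta)$ for $i,i'\in I$. Two consequences of \eqref{panel} will be used.

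\smallskip
(1) If $s\notin W^a_H$ and $\ell(s\f)<\ell(\f)$, then $p(\theta)=sI$ for all $\theta\in I_H\f I_H$.

(2) If $s\in W^a_H$, then an element which is $\cp_s$-conjugate into $H(\LL)\f$ is $I$-conjugate into $H(\LL)\f$.

\begin{lem}\label{shift}
Suppose $\ell(s\f s)=\ell(\f)$ and $s\f s\ne\f$. Then each of {\rm(S)}, {\rm(P)}, {\rm(D)} holds for $(\f,H)$ if and only if it holds for $(s\f s,{}^sH)$.
\end{lem}
\begin{proof}
By symmetry it suffices to pass from $\f$ to $s\f s$. One of $s\f$ and $\f s$ is shorter than $\f$. Inverting if necessary, we may assume $\f=sy$ with $\ell(y)<\ell(\f)$, so that $s\f s=ys$.

(S). Each element of $IysI$ is $I$-conjugate to some $gs$ with $g\in IyI$. The element $\theta=sg$ lies in $I\f I$ and has $p(\theta)=sI$. Choose $i\in I$ with $i\i\theta i\in I_H\f I_H$. If $s\in W^a_H$, we conclude by (2). Otherwise (1) gives $i\i sI=sI$. Then $j=s\i is\in I$, and $j\i gsj=s\i(i\i\theta i)s$ lies in ${}^sH(\LL)\,ys$.

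(P). We have $\Inv(\f)=\{a_s\}\sqcup s\Inv(y)$ and $s\Inv(ys)=\{\f a_s\}\sqcup s\Inv(y)$. As $\Sigma(v,H)$ is $\f$-stable, $\Inv(ys)\subset s\Sigma(v,H)=\Sigma(\bar sv,{}^sH)$.

(D). We have $(I\f I)^{n+1}=IsI\,(IysI)^n\,IyI$. So if $z\in\tW\rtimes\<\s\>$ lies in $(IysI)^n$, then $szy\in W^a_H\f^{n+1}$. This means $z\in sW^a_Hs\,(ys)^n$.
\end{proof}

\begin{lem}\label{drop}
Let $\f=sys$ with $\ell(\f)=\ell(y)+2$.

(a) If $(\f,H)$ satisfies {\rm(S)} (resp. {\rm(D)}), then $s\in W^a_H$, and $(y,H)$ and $(ys,H)$ satisfy {\rm(S)} (resp. {\rm(D)}).

(b) If $s\in W^a_H$ and both $(y,H)$ and $(ys,H)$ satisfy {\rm(P)}, then so does $(\f,H)$.
\end{lem}
\begin{proof}
If $s\in W^a_H$, then $y$ and $ys$ lie in $W^a_H\f$ and so normalize $H$.

(a) Assume (S). The map $p$ is defined on both $I\f I$ and $I\f\i I$. If $s\notin W^a_H$, then (1) gives $p(\theta)=p(\theta\i)$ for $\theta\in I_H\f I_H$. This equality is preserved by $I$-conjugation, so it holds on $I\f I$. But it fails for $\theta=i\f$ with $i\in I\setminus{}^sI$. Hence $s\in W^a_H$.

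By (2), it remains to conjugate the elements of $IyI$ and $IysI$ into $I\f I$ under $\cp_s$. Let $g\in IyI$. Then $sgs\i\in I\f I$. Writing $s=kk'$ with $k,k'\in IsI$, we also have $k'(gs){k'}\i=k'gk\in I\f I$. Every element of $IysI$ is $I$-conjugate to such a $gs$, so we are done.

Assume (D). We have
$$(I\f I)^n=IsI\,(IyI\,\cp_s)^{n-1}\,IyI\,IsI .$$
For $n=2$ this set contains $sysys=\f s\f$. So $\f s\f\i\in W^a_H$, and $s\in W^a_H$. For any $n$ it contains $s(IyI)^ns$ and $s(IysI)^n$, which gives (D) for $y$ and $ys$.

(b) Let $v$ and $v'$ be vectors as in (P) for $y$ and $ys$. As in \cite[Lemma 4.4.4]{GHN}, one of them is fixed by $\bar s$. Indeed, for an invariant inner product on $V$ we have $(v,v')=(\bar yv,\bar y\bar sv')=(v,\bar sv')$. So either $v'-\bar sv'=0$, or $v$ is orthogonal to this normal vector of the wall of $s$.

Let $v''\in\{v,v'\}$ be fixed by $\bar s$. Then $\bar y$ and $\bar\f$ fix it too. The set $\Sigma(v'',H)$ is stable under $s$ and $y$, and contains $a_s$. It contains $\Inv(y)$, because $\Inv(y)\subset\Inv(ys)$. Hence it contains $\Inv(\f)=\{a_s\}\sqcup s\Inv(y)\sqcup\{sya_s\}$.
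\end{proof}

\begin{lem}\label{base}
Let $\f=ux$ be as in Theorem \ref{HN}. Then each of {\rm(S)} and {\rm(D)} implies {\rm(P)}.
\end{lem}
\begin{proof}
For sufficiently divisible $m\ge2$, the element $x^m$ commutes with $W_J$, equals $\f^m$, and acts on the apartment as the translation by a vector $-v$. Then $v$ is fixed by $\bar x$ and by the linear parts of $W_J$, hence by $\bar\f$. As $x$ is straight, $\Inv(x)\subset\Inv(x^m)$, so $\<\bar a,v\>>0$ for $a\in u\Inv(x)$. For $a\in\Inv(u)$ we have $\<\bar a,v\>=0$. Since $\Inv(\f)=\Inv(u)\sqcup u\Inv(x)$, it remains to show that $\Inv(u)\subset\tPhi_H$.

Assume (D), and let $a\in\Inv(u)$. Then $\cu_{-a}\subset{}^\f I$ and $\cu_a\subset I\cap{}^{\f^m}I$. The reflection $r_a$ has a representative in $\cu_a\cu_{-a}\cu_a$. Therefore $r_a\f^m\in I\cdot{}^\f I\cdot\f^mI\subset(I\f I)^m$, and $r_a\in W^a_H$.

Assume (S). Let $K=IW_JI$. Since $xJx\i=J$, we have the map $KxK\to\bar Kx$ of \S\ref{building}. Let $B$ and $B_H$ be the images of $I$ and $I_H$ in $\bar K$. Then $B$ is a Borel subgroup, and $B_H$ is the product of a maximal torus and those root groups of $B$ which are indexed by $\tPhi_H$. As $\f$ preserves $\tPhi_H$, we have
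$$\dim B\f B=\dim B+\sharp\Inv(u),\qquad\dim B_H\f B_H=\dim B_H+\sharp(\Inv(u)\cap\tPhi_H).$$
By (S), the conjugation map $B\times^{B_H}B_H\f B_H\to B\f B$ is surjective. Comparing dimensions gives $\Inv(u)\subset\tPhi_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
(a) $\Rightarrow$ (b). Let $H'=H\cap{}^{\f\i}H$. By Corollary \ref{small}, $\tw$ is fundamental for some level $U\subset I$. Let $h\in U_H$. Then $h\f$ is $I$-conjugate to $\f$. As $\psi_H$ is injective, $h=g\cdot{}^\f g\i$ for some $g\in I_H$. This forces ${}^\f g\in I_H$, so $g\in I_{H'}$. There is a constant $e$ such that $g\cdot{}^\f g\i$ modulo $\e^r$ is given by a morphism in $g$ modulo $\e^{r+e}$, for all $r$. By \S\ref{proalg} we get $r\dim H\le r\dim H'+O(1)$. So $H'=H$, and $\f$ normalizes $H$.

(b) $\Rightarrow$ (c) and (d) $\Rightarrow$ (c). We argue by induction on $\ell(\f)$, for all $H$ at once. Follow the conjugations of Theorem \ref{HN}, omitting those that do not change the element. Lemma \ref{shift} allows us to replace $(\f,H)$ by its conjugate as long as the length stays the same. If we reach $ux$ in this way, Lemma \ref{base} gives (P). Otherwise we reach the situation of Lemma \ref{drop}. Then (P) follows from part (a) of that lemma, the induction hypothesis, and part (b).

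(c) $\Rightarrow$ (d). Put $D=H\cap M$, and let $\D_M$ be the $M$-alcove containing $\D$. Write $\f=ux$ with $u\in W^a_M$ and $x\D_M=\D_M$. Let $u=s_1\cdots s_r$ be a reduced expression in the simple affine reflections of $M$. The elements $s_1\cdots s_i\cdots s_1$ are the reflections in the walls of $M$ separating $\D$ from $\tw\D$. So they lie in $W^a_D$, and hence so do all the $s_i$. In particular $x$ normalizes $D$. Let $J$ be the union of the orbits of the $s_i$ under conjugation by $x$. Then $W_J\subset W^a_D$, and Proposition \ref{decomp} (a) gives
$$(I\f I)^n\subset I(I_M\f I_M)^nI\subset IW_Jx^nI\subset IW^a_H\f^nI .$$

(c) $\Rightarrow$ (a). We keep this notation. By Proposition \ref{decomp} for $U=I$ and $U=I_H$, the inclusions $I_M\f I_M\subset I\f I$ and $I_D\f I_D\subset I_H\f I_H$ induce bijections on conjugacy classes. So it suffices to prove the same for $I_D\f I_D\subset I_M\f I_M$.

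Let $M'$ be the product of those $\LL$-simple factors of the derived group of $M$ whose simple affine reflections all lie in $J$, and let $M''$ be the product of the others. The reflections of $J$ belonging to $M''$ generate a finite group. They define a facet $\mathfrak f$ in the building of $M''$. Let $R\subset I_M$ be the prounipotent radical of the parahoric subgroup of $M''(\LL)$ attached to $\mathfrak f$. The groups $I_M$, $W_J$ and $\<x\>$ preserve $M''$ and $\mathfrak f$, so they normalize $R$.

Let $a\in\tPhi_M$ be positive on $\D$. If $a$ belongs to $M'$, or belongs to $M''$ and vanishes on $\mathfrak f$, then $r_a\in W_J$ and $\cu_a\subset I_D$. Otherwise $\cu_a\subset R$. Hence $I_M=R\,I_D$. Moreover $R_D$ is connected. Indeed, by \S\ref{cochar} it is the product of $R_T$ and the intersections of $R$ with the root groups of $D$, all of which are connected.

Each element of $I_M\f I_M$ is $I_M$-conjugate into $Rh\f$ for some $h\in I_D$. By Lemma \ref{lang} it is then conjugate to $h\f$. This proves surjectivity. For injectivity, let $\theta,\theta'\in I_D\f I_D$ be conjugate under $I_M=R\,I_D$. We may assume $\theta'=g\theta g\i$ with $g\in R$. Then $\theta'\theta\i=g\cdot{}^\theta g\i$ lies in $R_D$. As $\theta$ normalizes $R_D$, Lemma \ref{lang} shows that $\theta$ and $\theta'$ are conjugate under $R_D\subset I_D$.

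It remains to find the smallest $H$. Property (P) holds for $G$, with $v=0$. If it holds for $H$ and $H'$ with vectors $v$ and $v'$, then it holds for $H\cap H'$, because $\Sigma(v,H)\cap\Sigma(v',H')\subset\Sigma(v+v',H\cap H')$. There are only finitely many $H$, so the last statement follows.
\end{proof}

\begin{rmk}\label{recover}
Suppose $H$ is the centralizer of a cocharacter $\l$ of $S$ fixed by $\bar\f$. If (P) holds with $v$, then it holds with $v+t\l$ for small $t>0$, and the Levi subgroup of this vector lies in $H$. So in this case (c) says that $\tw$ is a $P$-alcove element for some $P=MN$ with $M\subset H$. This is the condition of Theorem \ref{known} (b).
\end{rmk}

\end{document}
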